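\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{Non-embedding results for group measure space factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\girth}{\operatorname{girth}}
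\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\,\bar{\otimes}\,}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{abstract}
We prove that every countable nonamenable group has a free ergodic p.m.p.\ action whose ${\rm II}_1$ factor admits no embedding into a group von Neumann algebra under which the Cartan subalgebra intertwines into the algebra of an abelian subgroup. This answers a measure theoretic form of an embedding question of Chifan, Drimbe and Ioana, whose general form remains open. For the same action, no extension of the orbit equivalence relation is contained in the orbit equivalence relation of an affine action on a compact group or of a Gaussian action.
\end{abstract}
\maketitle

\section{Introduction}

Murray and von Neumann attached a tracial von Neumann algebra $LG$ to each countable group $G$, and a ${\rm II}_1$ factor $L^\infty(X)\rtimes\Gamma$ to each free ergodic probability measure preserving (p.m.p.) action of an infinite group. The two constructions meet in algebraic actions: if $\Lambda$ acts on a discrete abelian group $V$, then $L(V\rtimes\Lambda)=L^\infty(\widehat V)\rtimes\Lambda$. In this way the crossed products of Bernoulli shifts, of linear actions on tori and of all their quotients lie inside group von Neumann algebras, with $L^\infty(X)$ inside the algebra of an abelian subgroup.

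It has been known since Connes' work \cite{Con75} that some ${\rm II}_1$ factors are not group factors, and Ioana found examples among corners of Bernoulli crossed products \cite{Io11}. Embeddings are much harder to rule out. Ozawa showed that no separable ${\rm II}_1$ factor contains all the others \cite{Oza04a}. Chifan, Drimbe and Ioana proved that each of them embeds into a factor with property (T), and asked whether each of them embeds into a group factor \cite[Remark 1.1]{CDI23}. Recently Ma showed that ultraproduct ${\rm II}_1$ factors embed into no group von Neumann algebra \cite{Ma26}. These factors are nonseparable, and the proof implements an automorphism that is chosen after the embedding is given. As noted in \cite{Ma26}, the separable case is open.

There is a parallel problem in orbit equivalence: can every p.m.p.\ equivalence relation, after passing to an extension, be placed inside the orbit relation of an algebraic action? Separability arguments as in \cite{Oza04a, GP05} exclude only countably many target actions at a time. The theorem of Chifan and Ioana on subrelations of Bernoulli shifts \cite{CI10}, extended to certain Gaussian actions in \cite{Bou12}, rests on a deformation and a spectral gap that general algebraic actions do not have.

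In this paper we give an obstruction that applies to all target groups at once. Every nonamenable group has a free ergodic action with a certain combinatorial structure, which we call a marking (Proposition~\ref{prop: existence}). We prove in Theorem~\ref{thm: non-embedding} that the resulting factor $M$ has no embedding into any $LG$ under which its Cartan subalgebra intertwines into $LH$ for an abelian subgroup $H<G$. Thus the question of \cite{CDI23} has a negative answer when it is restricted to embeddings of the kind described above, already for actions of $\F_2$. Combined with the dichotomy of Popa and Vaes \cite{PV14}, this shows that $M$ has no embedding of any kind into $LG$ when $G$ is abelian-by-hyperbolic (Corollary~\ref{cor: abelian by hyperbolic}). We do not settle the question for arbitrary embeddings into arbitrary group factors; Remark~\ref{rem: open} explains what is missing.

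The orbit equivalence problem has a negative answer without any such restriction. By Theorem~\ref{thm: OE}, no extension of a marked relation is contained in an amplification of the orbit relation of an affine action on a compact group, or of a Gaussian action. The acting group is arbitrary and the target action need not be free.

Both results come from Theorem~\ref{thm: no splitting}, which says roughly that a point of a marked action cannot be divided between two parties so that neither party knows the point, while the action can be carried out with bounded communication. For group algebras such a division is supplied by the comultiplication, a basic tool since \cite{Io11, IPV13}. Bounded communication produces matrices of low rank, as in communication complexity \cite{Yao79, MS82}, and there are too few such matrices to describe a random labelling of a large graph. Since the amount of communication is not known in advance, one function on $X$ has to carry such labellings at infinitely many scales. We arrange this with Osajda's small cancellation labellings \cite{Osa20}, which develop an idea of Gromov \cite{Gro03}. The construction is related to the Ornstein--Weiss example \cite{OW87} and to wreath-like products \cite{CIOS23, CDI23}. Approximation errors are controlled by a first moment variant of H\"aggstr\"om's theorem on invariant percolation on trees \cite{Hag97}.

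\section{Preliminaries and notations}\label{sec: prelim}

All groups are countable unless they are said to be compact, probability spaces are standard, von Neumann algebras have separable predual, and $\N=\{1,2,\dots\}$. An \emph{embedding} is an injective normal $*$-homomorphism, not necessarily unital.

For a countable p.m.p.\ equivalence relation $\cR$ on $(X,\mu_X)$, we write $L(\cR)$ for its von Neumann algebra and $A=L^\infty(X)$ for its Cartan subalgebra \cite{FM77}. Each $s$ in the full group of $\cR$ gives a unitary $u_s\in L(\cR)$ with $u_s1_Uu_s^*=1_{sU}$. An \emph{extension} of $\cR$ is a p.m.p.\ relation together with a measure preserving map to $X$ that sends almost every class bijectively onto an $\cR$-class. An \emph{amplification} of $\cR$ is the restriction, to a subset of $\N\times X$ of finite positive measure, of the relation in which $(n,x)$ and $(n',x')$ are equivalent when $(x,x')\in\cR$.

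Let $P$ be a tracial von Neumann algebra, with subalgebras $Q\subset pPp$ and $B\subset P$. Following Popa \cite{Pop06}, we write $Q\prec_PB$ if there are projections $p_0\in Q$ and $p_1\in B$, a normal unital $*$-homomorphism $\psi:p_0Qp_0\to p_1Bp_1$ and a nonzero partial isometry $v\in p_1Pp_0$ with $va=\psi(a)v$ for all $a\in p_0Qp_0$.

\subsection{Product spaces}\label{sec: product}
Let $(Y_1,\mu_1)$ and $(Y_2,\mu_2)$ be probability spaces and put $Y=Y_1\times Y_2$. We denote by $\E_i:L^2(Y,\mu_1\ot\mu_2)\to L^2(Y_i,\mu_i)$ the map that integrates out the other variable. Fix the field $\kk=\Z/257\Z$. A function $f:Y\to\kk$ has \emph{rank at most $r$} if $f(y_1,y_2)=\sum_{l=1}^ra_l(y_1)b_l(y_2)$ for some Borel functions $a_l$ and $b_l$ with values in $\kk$.

Rectangles generate the Borel $\sigma$-algebra of $Y$, so the following holds for every finite Borel measure on $Y$. A Borel function on $Y$ with countable range agrees, outside a set of arbitrarily small measure, with a function of $(c_1(y_1),c_2(y_2))$, where $c_1$ and $c_2$ are Borel maps with finite range.

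\begin{defn}\label{defn: splitting}
Let $F$ be the free group on a finite set $S$. A \emph{splitting} of a p.m.p.\ action $F\actson(X,\mu_X)$ consists of a product space $Y$ as above, a probability measure $\mu\ll\mu_1\ot\mu_2$, a Borel map $\pi:Y\to X$ with $\pi_*\mu=\mu_X$, and probability measures $\nu_s$, $s\in S$, on $Y\times Y$ with both marginals equal to $\mu$, subject to three conditions.
\begin{enumerate}[(S1)]
\item We have $\pi(y')=s\pi(y)$ for $\nu_s$-a.e.\ $(y,y')$.
\item For each $s$ there are probability measures $\kappa_i$ on $Y_i\times Y_i$ such that $\nu_s\ll\kappa_1\ot\kappa_2$, where $Y\times Y$ is identified with $Y_1^2\times Y_2^2$.
\item For each $\varepsilon>0$ there are a Borel set $Y'\subset Y$ with $\mu(Y')\geq1-\varepsilon$ and constants $L,\alpha>0$ such that
$$\|\E_i(1_{Y'\cap\pi^{-1}U})\|_2^2\leq L\,\mu_X(U)^{1+\alpha}$$
for $i=1,2$ and all Borel sets $U\subset X$.
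\end{enumerate}
\end{defn}

We write $\nu_{s^{-1}}$ for the image of $\nu_s$ under $(y,y')\mapsto(y',y)$, so that (S1) and (S2) hold for all $s\in S^{\pm}=S\cup S^{-1}$. Condition (S3) expresses that neither coordinate reveals $\pi(y)$. For instance, it holds if $\mu=\mu_1\ot\mu_2$ and $\pi$ is independent of each coordinate.

\subsection{Labelled graphs}
A \emph{path} in a graph is a walk without backtracking. An \emph{$S$-labelling} assigns an element of $S^\pm$ to each oriented edge, with inverse labels on opposite edges. It is \emph{reduced} if the edges leaving any given vertex have distinct labels. Applying \cite[Theorem 2.7]{Osa20} to a subsequence of the $6$-regular Ramanujan graphs of \cite{LPS88}, whose girth tends to infinity and is comparable to their diameter, gives the following.

\begin{thm}[Osajda]\label{thm: Osajda}
There are a finite set $S$ and finite connected $6$-regular graphs $\Theta_j$, $j\in\N$, with reduced $S$-labellings, such that the following holds. If a path in $\Theta_j$ has length at least $\girth(\Theta_j)/6$, then no other path in $\Theta=\bigsqcup_i\Theta_i$ has the same sequence of labels.
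\end{thm}

We fix $S$ and $(\Theta_j)_j$ for the rest of the paper and let $F$ be the free group on $S$. Its Cayley tree has an edge labelled $s$ from $g$ to $sg$. For a vertex $v\in\Theta$, let $T_v\subset F$ be the set of all $g=s_n\cdots s_1$, where $s_1,\dots,s_n$ are the labels along a path starting at $v$, and denote the endpoint of this path by $gv$. Then $T_v$ spans a $6$-regular subtree containing the identity $e$. Its ball $T_v^m=\{g\in T_v\mid |g|\leq m\}$ has at most $2\cdot5^m$ elements. If $Z\to\Theta_j$ is a covering, we write $Z_v$ for the fibre over $v$. Lifting paths defines $gz\in Z_{gv}$ for $z\in Z_v$ and $g\in T_v$.

\subsection{Codes and markings}
A \emph{code} over $\Theta_j$ is a triple $(m,Z,\xi)$, where $m$ is a positive even integer, $Z\to\Theta_j$ is a finite connected covering, and $\xi:Z\to\kk$ is a function on its vertices. Given $m$, we always put
$$N=m^m,\qquad q=\big\lfloor\tfrac12(6/5)^m\big\rfloor.$$
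A function $f:T_v^m\to\kk$ \emph{fits} $z\in Z_v$ if there are a subtree $C\subset T_v^m$ with $e\in C$ and $|C|\geq q$, and a function $\omega:\Theta_j\to\kk$, such that
\begin{equation}\label{eq: fit}
f(g)=\xi(gz)+\omega(gv)\quad\text{for all }g\in C.
\end{equation}

\begin{defn}\label{defn: incompressible}
The code is \emph{incompressible} if the fibres of $Z$ have at least $2^{m^2}$ points and the following holds for every $v\in\Theta_j$ and every product space $(Y,\mu_1\ot\mu_2)$. Let $f_g:Y\to\kk$, $g\in T_v^m$, be functions of rank at most $N$. Let $W_z\subset Y$, $z\in Z_v$, be disjoint Borel sets of total measure at least $1/N$, such that $g\mapsto f_g(y)$ fits $z$ whenever $y\in W_z$. Then
$$\max_{i=1,2}\ \sum_{z\in Z_v}\|\E_i(1_{W_z})\|_2^2>N^{-13}.$$
\end{defn}

\begin{defn}\label{defn: marked}
A p.m.p.\ action $F\actson(X,\mu_X)$ is \emph{marked} if there are incompressible codes $(m_j,Z_j,\xi_j)$ over $\Theta_j$ with $m_j\to\infty$, a Borel map $\phi:X\to\kk$, and Borel maps $\zeta_v:X\to(Z_j)_v$ for $v\in\Theta_j$, such that the following hold for a.e.\ $x$, all $j$ and all $v\in\Theta_j$.
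\begin{enumerate}[(M1)]
\item We have $\zeta_{gv}(gx)=g\zeta_v(x)$ for all $g\in T_v$.
\item There is $\omega:\Theta_j\to\kk$ with $\phi(gx)=\xi_j(g\zeta_v(x))+\omega(gv)$ for all $g\in T_v$.
\end{enumerate}
A p.m.p.\ equivalence relation is \emph{marked} if its classes contain the orbits of a marked action.
\end{defn}

Markings pull back along equivariant maps, so extensions of marked relations are marked. Moreover, each $\zeta_v$ is uniformly distributed on the fibre $(Z_j)_v$. Indeed, for two points $z,z'$ of this fibre, connectedness gives $g\in T_v$ with $gz=z'$. By (M1), $g$ maps $\{\zeta_v=z\}$ into $\{\zeta_v=z'\}$ up to a null set.

\section{Marked actions of nonamenable groups}\label{sec: marked}

This section is devoted to the construction of the examples.

\begin{prop}\label{prop: existence}
Every nonamenable group $\Gamma$ has a free ergodic p.m.p.\ action whose orbit equivalence relation is marked.
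\end{prop}

We begin by showing that random codes are incompressible.

\begin{lem}\label{lem: codes}
For each $j$ and each sufficiently large even $m$, there is an incompressible code $(m,Z,\xi)$ over $\Theta_j$.
\end{lem}
\begin{proof}
Fix $j$. We take $m$ so large that $2\cdot5^{2m}\leq N$, and increase it further as needed.

The covering is obtained as in \cite{Mar82}. Embed $F$ in $\SL_2(\Z)$, let $c\geq1$ bound the norms of the elements of $S^\pm$, and choose an integer $p$ with $c^{2m^2}+1<p\leq3c^{2m^2}$. No $g\neq e$ with $|g|\leq2m^2$ is congruent to the identity modulo $p$. Consider the graph on $\Theta_j\times\SL_2(\Z/p\Z)$ with an edge from $(v,a)$ to $(v',sa)$ for each edge from $v$ to $v'$ labelled $s$, and let $Z$ be one of its components. Then $\girth(Z)>2m^2$, and so
$$5^{m^2}\leq|Z|\leq|\Theta_j|\,(3c^{2m^2})^4.$$
For large $m$, the fibres therefore have at least $2^{m^2}$ points.

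Call $\xi:Z\to\kk$ \emph{bad} if there exist
\begin{itemize}
\item a vertex $v\in\Theta_j$ and $N^5\times N^5$ matrices $R_g$, $g\in T_v^m$, over $\kk$ of rank at most $N$,
\item positions $(a_k,b_k)$ and points $z_k\in Z_v$, for $1\leq k\leq N^8$, with the $z_k$ at pairwise distance greater than $2m$,
\end{itemize}
such that $g\mapsto R_g(a_k,b_k)$ fits $z_k$ for every $k$. We estimate the probability that a uniformly random $\xi$ is bad.

There are at most $257^{2N^6}$ such matrices and $|T_v^m|\leq N$. Hence there are at most $|\Theta_j|\,2^{18N^7}$ choices for $v$ and $(R_g)_g$. In \eqref{eq: fit} we may assume $|C|=q$. There are at most $36^q$ such subtrees, since each is traced out by a walk of length $2q-2$ from $e$. For each $k$, the position, the point $z_k$, the function $\omega_k$ and the subtree $C_k$ can thus be chosen in at most $N^{10}|Z|\,257^{|\Theta_j|}36^q$ ways. The points $gz_k$ with $g\in C_k$ are all distinct, because $\girth(Z)>2m$ and the $z_k$ are far apart. Once all the choices are made, \eqref{eq: fit} therefore prescribes $\xi$ at $qN^8$ distinct vertices. As $36/257<1/7$, the probability that $\xi$ is bad is at most
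$$|\Theta_j|\,2^{18N^7}\big(N^{10}|Z|\,257^{|\Theta_j|}\,7^{-q}\big)^{N^8}.$$
Now $\log(N^{10}|Z|)=O(m^2)$, while $q$ grows exponentially with $m$. For large $m$ the bracket is at most $1/2$, and the whole expression is less than $1$. Fix a function $\xi$ that is not bad.

Suppose that $v$, $(f_g)_g$ and $(W_z)_z$ violate Definition~\ref{defn: incompressible}. Choose independent random points $y_1^a\in Y_1$ and $y_2^b\in Y_2$ for $1\leq a,b\leq N^5$. The matrices $R_g(a,b)=f_g(y_1^a,y_2^b)$ have rank at most $N$. Say that the position $(a,b)$ has \emph{type} $z$ if $(y_1^a,y_2^b)\in W_z$. The expected number of positions that have a type is at least $N^9$.

Take two distinct positions. Put $i=1$ if they are in the same row and $i=2$ otherwise, and let $h_z=\E_i(1_{W_z})$. The probability that they have types $z$ and $z'$ is $\langle h_z,h_{z'}\rangle$ if they share a row or a column, and $\|h_z\|_1\|h_{z'}\|_1$ otherwise. In both cases it is at most $(\|h_z\|_2^2+\|h_{z'}\|_2^2)/2$. A ball of radius $2m$ in $Z$ has at most $N$ points. So the probability that the two positions have types at distance at most $2m$ is bounded by $N\sum_z\|h_z\|_2^2\leq N^{-12}$, and the expected number of such pairs is at most $N^8$.

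Delete one position from each such pair. For some choice of the random points, at least $N^9-N^8\geq N^8$ positions with a type remain. This shows that $\xi$ is bad, a contradiction.
\end{proof}

The next step is to realize all the codes by a single function $\phi$.

\begin{note}\label{note: tiles}
Fix incompressible codes $(m_j,Z_j,\xi_j)$ with $m_j\geq j$. Make $\Theta\times F$ a graph by joining $(v,h)$ to $(v',sh)$ for each edge from $v$ to $v'$ labelled $s$. We call its components \emph{tiles}. The tile through $(v,h)$ is $\{(gv,gh)\mid g\in T_v\}$. The first projection of a tile $\bt$ is the universal covering of some $\Theta_j$, and the second identifies $\bt$ with a subtree of the Cayley tree. Let $\cL_\bt\subset\kk^\bt$ be the finite subspace of functions that depend only on the first coordinate.
\end{note}

\begin{lem}\label{lem: onto}
The restriction map $\kk^F\to\prod_\bt\kk^\bt/\cL_\bt$ is surjective.
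\end{lem}
\begin{proof}
This is a continuous homomorphism of compact abelian groups, so it suffices to show that its dual is injective. The annihilator of $\cL_\bt$ consists of the finitely supported functions $k_\bt:\bt\to\kk$ that sum to zero over each fibre of the first projection. Suppose that a finite nonempty family of nonzero functions $k_\bt$ of this kind, indexed by distinct tiles, satisfies $\sum_\bt k_\bt=0$ as a function on $F$.

Let $C_\bt$ be the convex hull of the support of $k_\bt$ in the Cayley tree, and let $o_\bt$ be its vertex closest to $e$. Choose $\bt$ with $|o_\bt|$ maximal, and say that $\bt$ covers $\Theta_j$. The support of $k_\bt$ contains two points of the same fibre, and their distance is at least $\girth(\Theta_j)$. One of them, say $g$, is at distance at least $\girth(\Theta_j)/2$ from $o_\bt$.

Since the sum vanishes at $g$, there is $\bt'\neq\bt$ with $g\in C_{\bt'}$. Both $o_\bt$ and $o_{\bt'}$ lie on the segment $[e,g]$, and $|o_{\bt'}|\leq|o_\bt|$. Hence $[o_\bt,g]$ is contained in both tiles. Its two projections to $\Theta$ are paths with the same labels. They start at different vertices, since $\bt$ and $\bt'$ are different components of $\Theta\times F$. This contradicts Theorem~\ref{thm: Osajda}.
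\end{proof}

\begin{lem}\label{lem: marked action}
The group $F$ has a marked action.
\end{lem}
\begin{proof}
Let $\Sigma$ be the space of pairs $(\varphi,\sigma)$ with the following properties. The map $\sigma:\Theta\times F\to\bigsqcup_jZ_j$ is a graph morphism lifting the first projection, $\varphi\in\kk^F$, and
\begin{equation}\label{eq: tile condition}
\varphi|_\bt-\xi_j\circ\sigma|_\bt\in\cL_\bt\quad\text{for every $j$ and every tile $\bt$ covering }\Theta_j.
\end{equation}
The group $F$ acts on $\Sigma$ by $(g\varphi)(h)=\varphi(hg)$ and $(g\sigma)(v,h)=\sigma(v,hg)$.

Each tile has a finite nonempty set of lifts to the corresponding $Z_j$. Choose one of them uniformly at random, independently for different tiles, to define $\sigma$. By Lemma~\ref{lem: onto}, the solutions $\varphi$ of \eqref{eq: tile condition} form a coset of the kernel of the restriction map. Choose $\varphi$ according to the Haar measure of this coset, which depends measurably on $\sigma$ because the restriction map has a Borel section. The action of $F$ permutes the tiles and respects both steps, so the resulting probability measure on $\Sigma$ is invariant. The maps $\phi(\varphi,\sigma)=\varphi(e)$ and $\zeta_v(\varphi,\sigma)=\sigma(v,e)$ satisfy (M1) and (M2).
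\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: existence}]
By the theorem of Gaboriau and Lyons \cite{GL09}, the orbits of the Bernoulli shift $\Gamma\actson X_0=[0,1]^\Gamma$ contain those of a free p.m.p.\ action of $\F_2$, and hence of its subgroup $F$. We co-induce the action $F\actson\Sigma$ of Lemma~\ref{lem: marked action} along this inclusion, following Epstein \cite{Eps07} (see also \cite[Section 3]{IKT09}).

For $x\in X_0$, let $\Sigma_x$ be the set of $F$-equivariant maps $\Gamma x\to\Sigma$. A choice of representatives for the $F$-orbits in $\Gamma x$ identifies $\Sigma_x$ with a power of $\Sigma$, and the product measure does not depend on this choice. On $X=\{(x,f)\mid x\in X_0,\ f\in\Sigma_x\}$, both $\Gamma$ and $F$ act freely and preserve the measure by moving $x$ and keeping $f$. The $F$-orbits lie in the $\Gamma$-orbits, and $(x,f)\mapsto f(x)$ is an $F$-equivariant map to $\Sigma$. So $F\actson X$ is marked.

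Almost every ergodic component of $\Gamma\actson X$ is free, is $F$-invariant, and gives full measure to the set on which (M1) and (M2) hold. Any such component has the required properties.
\end{proof}

\section{Structural results for marked actions}\label{sec: structure}

Our non-embedding results all rest on the following theorem.

\begin{thm}\label{thm: no splitting}
A marked action has no splitting.
\end{thm}

The proof requires two lemmas. The first one turns (S2) into a procedure in which the two parties exchange one of finitely many messages.

\begin{lem}\label{lem: sampling}
Let $\nu$ be a probability measure on $Y\times Y$ with first marginal $\mu$, and assume that $\nu\ll\kappa_1\ot\kappa_2$ as in {\rm(S2)}. For every $\varepsilon>0$ there are $K\in\N$ and Borel maps
$$c_i:Y_i\times[0,1]\to\{1,\dots,K\},\qquad\psi_i:Y_i\times[0,1]\times\{1,\dots,K\}^2\to Y_i$$
with the following property. For $y\in Y$ and $t\in[0,1]^2$, put $c=(c_1(y_1,t_1),c_2(y_2,t_2))$ and
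$$\psi(y,t)=\big(\psi_1(y_1,t_1,c),\psi_2(y_2,t_2,c)\big).$$
If $y$ has law $\mu$ and $t$ is uniform and independent of $y$, then the law $\nu'$ of $(y,\psi(y,t))$ satisfies $|\nu'(W)-\nu(W)|\leq\varepsilon$ for all Borel sets $W$.
\end{lem}
\begin{proof}
We use rejection sampling. Disintegrate $\kappa_i$ over its first coordinate into measures $\kappa_i^{y_i}$, and put $\kappa^y=\kappa_1^{y_1}\ot\kappa_2^{y_2}$. By absolute continuity, there is a Borel function $\rho\geq0$ such that the conditional measure of $\nu$ given $y$ is $\rho(y,\cdot)\kappa^y$ for $\mu$-a.e.\ $y$.

Choose Borel functions $y_i^1,y_i^2,\dots$ of $(y_i,t_i)$, and Borel functions $r^1,r^2,\dots$ of $t_1$, such that for fixed $y$ all these variables are independent, $y_i^l$ has law $\kappa_i^{y_i}$, and $r^l$ is uniform in $[0,1]$. Write $y^l=(y_1^l,y_2^l)$. For $R>0$, let $l$ be the least index with $Rr^l<\rho(y,y^l)$. It is finite almost surely, and the conditional law of $y^l$ given $y$ is the normalization of $\min(\rho(y,\cdot),R)\kappa^y$. By dominated convergence, the law of $(y,y^l)$ is within $\varepsilon/2$ of $\nu$ on all Borel sets when $R$ is large.

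By Section~\ref{sec: product}, the index $l$ agrees outside a set of probability $\varepsilon/2$ with a function $l'(c)$, for suitable maps $c_1$ and $c_2$ with finite range. Set $\psi_i(y_i,t_i,c)=y_i^{l'(c)}$.
\end{proof}

If this procedure is iterated, it will fail along most long paths. The second lemma shows that it still succeeds along exponentially many of them.

\begin{note}\label{note: weights}
Let $\mu$ and $\nu_s$, $s\in S^\pm$, come from a splitting, and write $\nu_s^y$ for the conditional measure of $\nu_s$ given its first coordinate. Suppose that $w_s:Y\times Y\to[0,1]$ are Borel functions with
\begin{equation}\label{eq: weights}
w_{s^{-1}}(y',y)=w_s(y,y'),\qquad\int w_s\,d\nu_s\geq\frac9{10}.
\end{equation}
For a reduced word $g=s_n\cdots s_1$, define a measure on $Y^{n+1}$ by
$$d\lambda_g(y^0,\dots,y^n)=d\mu(y^0)\prod_{k=1}^nw_{s_k}(y^{k-1},y^k)\,d\nu_{s_k}^{y^{k-1}}(y^k),$$
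and let $a(g)$ be its total mass.
\end{note}

\begin{lem}\label{lem: percolation}
For every $j$ and every even $m$, there is $v\in\Theta_j$ with $\sum_{g\in T_v^m}a(g)\geq(6/5)^m$.
\end{lem}
\begin{proof}
Let $\by=(y_g)_{g\in F}$ be the Markov chain indexed by the Cayley tree in which $(y_g,y_{sg})$ has law $\nu_s$. Its law is invariant under the action $(h\by)_g=y_{gh}$. Give $\Theta_j$ the uniform probability measure and define an operator on $L^2(Y^F\times\Theta_j)$ by
$$(Df)(\by,v)=\frac16\sum_{s\in T_v,\ |s|=1}w_s(y_e,y_s)\,f(s\by,sv).$$
By \eqref{eq: weights}, $D$ is self-adjoint and $\langle D1,1\rangle\geq9/10$. Since $m$ is even, Jensen's inequality for the spectral measure of $1$ gives $\langle D^m1,1\rangle\geq(9/10)^m$.

On the other hand, $(D^m1)(\by,v)$ is the average, over all walks of length $m$ in $T_v$ starting at $e$, of the product of the weights along the walk. A walk ending at $g$ crosses every edge of $[e,g]$, and all weights are at most $1$. The expectation of its product of weights is therefore at most $a(g)$. The simple random walk on the $6$-regular tree has spectral radius $\sqrt5/3<3/4$ \cite{Kes59}, so it ends at any given $g$ with probability at most $(3/4)^m$. We conclude that
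$$(9/10)^m\leq(3/4)^m\max_{v\in\Theta_j}\sum_{g\in T_v^m}a(g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: no splitting}]
Suppose that a marked action has a splitting, and use the notation of Definitions~\ref{defn: splitting} and~\ref{defn: marked}. Put $\varepsilon=1/100$ and take $Y'$, $L$ and $\alpha$ from (S3). Choose $K$ so large that the following three statements hold.
\begin{itemize}
\item The density $d\mu/d(\mu_1\ot\mu_2)$ is at most $K$ outside a set of $\mu$-measure $\varepsilon$.
\item Outside a set of $\mu$-measure $\varepsilon$, the function $\phi\circ\pi$ agrees with a function $\widehat\phi:Y\to\kk$ of $(d_1(y_1),d_2(y_2))$, where $d_i:Y_i\to\{1,\dots,K\}$ are Borel.
\item For every $s\in S^\pm$, Lemma~\ref{lem: sampling} holds for $\nu_s$ with this $K$. We denote the resulting map and measure by $\psi_s$ and $\nu_s'$.
\end{itemize}
Let $Y''$ be the set of $y\in Y'$ such that the density at $y$ is at most $K$, $\widehat\phi(y)=\phi(\pi(y))$, and (M2) holds at $\pi(y)$. Then $\mu(Y'')\geq1-3\varepsilon$.

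Write the minimum of the measures $\nu_s$ and $\nu_s'$ as $w_s'\nu_s$, with $0\leq w_s'\leq1$. Its mass is at least $1-\varepsilon$. Set
$$w_s(y,y')=w_s'(y,y')\,w_{s^{-1}}'(y',y)\,1_{Y''}(y)\,1_{Y''}(y').$$
Then $\int w_s\,d\nu_s\geq1-8\varepsilon$, so \eqref{eq: weights} holds. None of these choices depends on $j$.

Now take $j$ large, write $(m,Z,\xi)=(m_j,Z_j,\xi_j)$, and let $v\in\Theta_j$ be given by Lemma~\ref{lem: percolation}. Put $\widetilde Y_i=Y_i\times[0,1]^{T_v^m\setminus\{e\}}$ and $\widetilde Y=\widetilde Y_1\times\widetilde Y_2$, with their product measures. A point of $\widetilde Y$ consists of a point $y\in Y$ and points $t_g\in[0,1]^2$. Define recursively
$$y_e=y,\qquad y_{sg}=\psi_s(y_g,t_{sg})\quad\text{if }sg\in T_v^m\text{ and }|sg|=|g|+1,$$
and put $f_g=\widehat\phi(y_g)$. We will use these functions to contradict the incompressibility of the code.

We first bound the rank of $f_g$. List the two messages $c_1,c_2$ used on each edge of $[e,g]$, followed by the values of $d_1,d_2$ at the two coordinates of $y_g$. There are at most $K^{2m+2}$ possible lists, and the list determines $f_g$. Once the earlier entries are fixed, each entry is a function on $\widetilde Y_1$ alone or on $\widetilde Y_2$ alone. Hence the points with a given list form a rectangle. It follows that $f_g$ has rank at most $K^{2m+2}$, which is at most $N$ for large $j$.

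Next we find many points at which $g\mapsto f_g$ fits. Let $C$ be the set of $g\in T_v^m$ such that $y_h\in Y''$ and $\pi(y_h)=h\pi(y)$ for every $h\in[e,g]$. This set is empty or a subtree containing $e$. Let $W\subset\widetilde Y$ be the set where $|C|\geq q$, and put $W_z=W\cap\{\zeta_v(\pi(y))=z\}$ for $z\in Z_v$. For $g\in C$ we have $f_g=\phi(g\pi(y))$. By (M2), the function $g\mapsto f_g$ therefore fits $z$ at every point of $W_z$.

To estimate the measure of $W$, let $y$ have law $\mu$ for the moment. For $\mu$-a.e.\ $y$, the law of $\psi_s(y,t)$ dominates $w_s(y,\cdot)\nu_s^y$. All one-coordinate marginals of $\lambda_g$ are bounded by $\mu$, so induction on $|g|$ shows that the joint law of $(y_h)_{h\in[e,g]}$ dominates $\lambda_g$. For $g\neq e$, the measure $\lambda_g$ is concentrated on sequences in $Y''$ with $\pi(y^k)=s_k\pi(y^{k-1})$, by (S1). Thus $g\in C$ with probability at least $a(g)$, and the expectation of $|C|$ is at least $(6/5)^m-1$. Since $|C|\leq2\cdot5^m$, the probability of $W$ is at least
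$$\frac{(6/5)^m-1-q}{2\cdot5^m}\geq5^{-m}$$
for large $j$. On $W$ we have $y\in Y''$, where the density of $\mu$ is at most $K$. So $W$ has measure at least $5^{-m}/K\geq1/N$ in the product space $\widetilde Y$, again for large $j$.

Finally, on $W_z$ we have $y\in Y'\cap\pi^{-1}\{\zeta_v=z\}$, and $\zeta_v$ is uniformly distributed. Condition (S3) gives
$$\sum_{z\in Z_v}\|\E_i(1_{W_z})\|_2^2\leq L\,|Z_v|^{-\alpha}\leq L\,2^{-\alpha m^2}\qquad(i=1,2).$$
For large $j$ this is at most $m^{-13m}=N^{-13}$, which contradicts Definition~\ref{defn: incompressible}.
\end{proof}

Conditions (S1) and (S2) hold automatically for embeddings into tensor products, provided that the Cartan subalgebra lands in a product of abelian subalgebras.

\begin{lem}\label{lem: couplings}
Let $\cR$ be an ergodic relation on $(X,\mu_X)$ whose classes contain the orbits of an action $F\actson X$. For $i=1,2$, let $P_i$ be a von Neumann algebra with a faithful normal semifinite trace, and let $L^\infty(Y_i,\mu_i)\subset P_i$ be a unital von Neumann subalgebra. Suppose that $\theta:L(\cR)\to P_1\ovt P_2$ is an embedding, that $r=\theta(1)$ has finite trace, and that $\pi:Y\to X$ is a Borel map with
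$$\theta(1_U)=1_{\pi^{-1}U}\,r\quad\text{for all Borel }U\subset X.$$
Put $\mu(W)=\Tr(1_Wr)/\Tr(r)$. Then $\mu\ll\mu_1\ot\mu_2$ and $\pi_*\mu=\mu_X$, and there are measures $\nu_s$ with marginals $\mu$ that satisfy {\rm(S1)} and {\rm(S2)}.
\end{lem}
\begin{proof}
The first two assertions follow from the definition of $\mu$ and the uniqueness of the trace on the factor $L(\cR)$. The commuting right and left actions of $L^\infty(Y_i)$ on $L^2(P_i)$ define a projection valued measure $\Pi_i$ on $Y_i\times Y_i$. Their product $\Pi$ is a projection valued measure on $Y\times Y$, and it acts on $L^2(P_1)\ot L^2(P_2)$ by $\Pi(W\times W')\eta=1_{W'}\eta1_W$. Set
$$\nu_s(\,\cdot\,)=\|\Pi(\,\cdot\,)\theta(u_s)\|_2^2/\Tr(r).$$
Both marginals equal $\mu$, as $\theta(u_s)$ is a unitary of the corner cut down by $r$. We have $1_{\pi^{-1}U'}\theta(u_s)1_{\pi^{-1}U}=\theta(1_{U'}u_s1_U)$, and hence
$$\nu_s(\pi^{-1}U\times\pi^{-1}U')=\mu_X(U'\cap sU).$$
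Thus $(\pi\times\pi)_*\nu_s$ is carried by the graph of $s$, which is (S1).

For (S2), choose a total sequence of unit vectors $(\eta_{i,n})_{n\in\N}$ in $L^2(P_i)$ and put $\kappa_i=\sum_n2^{-n}\|\Pi_i(\,\cdot\,)\eta_{i,n}\|_2^2$. If $W$ is null for $\kappa_1\ot\kappa_2$, then $\Pi(W)$ annihilates every $\eta_{1,n}\ot\eta_{2,n'}$. So $\Pi(W)=0$ and $\nu_s(W)=0$.
\end{proof}

\begin{cor}\label{cor: tensor}
Let $\cR$ be a marked ergodic relation, and let $B_i\subset P_i$ be abelian subalgebras of tracial von Neumann algebras. If $\theta:L(\cR)\to P_1\ovt P_2$ is a unital embedding with $\theta(A)\subset B_1\ovt B_2$, then $\theta(A)$ is not independent of both $B_1\ot1$ and $1\ot B_2$.
\end{cor}
\begin{proof}
Write $B_i=L^\infty(Y_i,\mu_i)$, where $\mu_i$ is given by the trace, and implement $\theta|_A$ by a Borel map $\pi:Y\to X$. Independence would give $\E_i(1_{\pi^{-1}U})=\mu_X(U)$ for $i=1,2$, and hence (S3). With Lemma~\ref{lem: couplings}, this contradicts Theorem~\ref{thm: no splitting}.
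\end{proof}

\section{Non-embedding results}\label{sec: non-embedding}

In both applications, condition (S3) comes from a measure preserving map $\beta:(Y_1\times Y_2,\mu_1\ot\mu_2)\to(Y_0,\mu_0)$ for which there is $\alpha>0$ with
\begin{equation}\label{eq: beta}
\|\E_i(1_U\circ\beta)\|_2^2\leq\mu_0(U)^{1+\alpha}\quad\text{for $i=1,2$ and all Borel }U\subset Y_0.
\end{equation}
The multiplication of a compact metrizable group with Haar measure is an example, with $\alpha=1$. To deal with corners and amplifications, we give $\N\times Y_1$ the probability measure $\sum_n2^{-n}\delta_n\ot\mu_1$, and write $\beta$ also for the map $(n,y_1,y_2)\mapsto(n,\beta(y_1,y_2))$.

\begin{lem}\label{lem: S3}
Assume \eqref{eq: beta}. Let $\eta$ be the density of a probability measure on $\N\times Y_0$ with respect to the product of the counting measure and $\mu_0$. Let $\mu$ be the measure on $(\N\times Y_1)\times Y_2$ with density $\eta\circ\beta$ with respect to the product of the counting measure, $\mu_1$ and $\mu_2$. If $\pi_0:\N\times Y_0\to X$ is Borel and $\pi=\pi_0\circ\beta$ satisfies $\pi_*\mu=\mu_X$, then {\rm(S3)} holds.
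\end{lem}
\begin{proof}
Let $Y'=\beta^{-1}\{(n,y)\mid n\leq k,\ \eta(n,y)\geq1/k\}$. Then $\mu(Y')\to1$ as $k\to\infty$. For a Borel set $U\subset X$ and $n\leq k$, the set
$$U_n=\{y\in Y_0\mid\eta(n,y)\geq1/k,\ \pi_0(n,y)\in U\}$$
satisfies $\mu_0(U_n)\leq k\mu_X(U)$. The slice of $Y'\cap\pi^{-1}U$ at $n$ is $\beta^{-1}U_n$ if $n\leq k$, and is empty otherwise. Apply \eqref{eq: beta} to each slice and average over $n$. This gives $\|\E_i(1_{Y'\cap\pi^{-1}U})\|_2^2\leq(k\mu_X(U))^{1+\alpha}$ for $i=1,2$.
\end{proof}

\subsection{Embeddings into group von Neumann algebras}
We need a standard maximality argument, which upgrades the intertwining of a regular abelian subalgebra to a new embedding.

\begin{lem}\label{lem: patching}
Let $A$ be a regular abelian subalgebra of a ${\rm II}_1$ factor $M$, and let $B$ be an abelian subalgebra of a tracial von Neumann algebra $P$. Suppose that $\theta:M\to P$ is an embedding with $\theta(A)\prec_PB$. Then there are an embedding $\theta':M\to\B(\ell^2\N)\ovt P$ and a normal $*$-homomorphism $\rho:A\to\ell^\infty(\N)\ovt B$ such that $\theta'(1)$ has finite trace and $\theta'(a)=\rho(a)\theta'(1)$ for all $a\in A$.
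\end{lem}
\begin{proof}
Call a partial isometry $v\in P\theta(1)$ an \emph{intertwiner} if there is a normal $*$-homomorphism $\rho_v:A\to B$ with $v\theta(a)=\rho_v(a)v$ for all $a\in A$. Since $A$ is abelian and $\theta(A)\prec_PB$, a nonzero intertwiner exists. If $v$ is an intertwiner, then $v^*v$ commutes with $\theta(A)$, and $v\theta(u)$ is an intertwiner for every $u\in\cN_M(A)$. So is the polar part of $vb$, for every $b\in\theta(A)'\cap P$.

Take a maximal family $(v_n)_n$ of nonzero intertwiners with orthogonal right supports, and put $z=\sum_nv_n^*v_n$. By maximality, $v(1-z)=0$ for every intertwiner $v$. Applying this to $v_n\theta(u)$ gives $z\theta(u)(1-z)=0$ for all $u\in\cN_M(A)$. Hence $z$ commutes with $\theta(M)$. With $V=\sum_ne_{n1}\ot v_n$, we may now take $\theta'(x)=V(e_{11}\ot\theta(x))V^*$ and $\rho=\sum_ne_{nn}\ot\rho_{v_n}$.
\end{proof}

\begin{thm}\label{thm: non-embedding}
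Let $\cR$ be a marked ergodic relation and put $M=L(\cR)$. For every group $G$, every abelian subgroup $H<G$ and every embedding $\theta:M\to LG$, we have $\theta(A)\not\prec_{LG}LH$.

In particular, every nonamenable group $\Gamma$ has a free ergodic p.m.p.\ action such that $M=L^\infty(X)\rtimes\Gamma$ has this property.
\end{thm}
\begin{proof}
Suppose that $\theta(A)\prec_{LG}LH$, and take $\theta'$ and $\rho$ from Lemma~\ref{lem: patching}. Put $r=\theta'(1)$ and identify $\ell^\infty(\N)\ovt LH$ with $L^\infty(\N\times\widehat H)$. On the support of $\rho(1)$, the homomorphism $\rho$ is implemented by a Borel map to $X$. Extend it arbitrarily to a Borel map $\pi_0:\N\times\widehat H\to X$. Since $r=\rho(1)r$, we have $\theta'(1_U)=1_{\pi_0^{-1}U}\,r$.

Put $P_1=\B(\ell^2\N)\ovt LG$ and $P_2=LG$, with abelian subalgebras $L^\infty(\N\times\widehat H)$ and $L^\infty(\widehat H)$. Consider the trace preserving comultiplication
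$$\Delta:P_1\to P_1\ovt P_2,\qquad\Delta(b\ot u_g)=b\ot u_g\ot u_g.$$
On $L^\infty(\N\times\widehat H)$ it is composition with $\beta(n,\chi_1,\chi_2)=(n,\chi_1\chi_2)$. Therefore Lemma~\ref{lem: couplings} applies to $\Delta\circ\theta'$ and $\pi=\pi_0\circ\beta$. It gives measures $\mu$ and $\nu_s$ satisfying (S1) and (S2) for the marked action contained in $\cR$.

Let $E$ and $E'$ be the trace preserving conditional expectations of $P_1$ onto $L^\infty(\N\times\widehat H)$ and of $P_1\ovt P_2$ onto $L^\infty(\N\times\widehat H\times\widehat H)$. Checking on the elements $b\ot u_g$ shows that $E'\circ\Delta=\Delta\circ E$. So $\mu$ has density $\eta\circ\beta$, where $\eta=E(r)/\Tr(r)$, and Lemma~\ref{lem: S3} gives (S3). We have constructed a splitting, contrary to Theorem~\ref{thm: no splitting}.

The last assertion follows from Proposition~\ref{prop: existence}.
\end{proof}

\begin{rem}\label{rem: sharp}
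Nonamenability is necessary here. If $\cR$ is an amenable ergodic relation on a nonatomic space, then by \cite{CFW81} the inclusion $A\subset L(\cR)$ is isomorphic to $L(\bigoplus_\Z\Z/2\Z)\subset L(\Z/2\Z\wr\Z)$. In particular, marked ergodic relations and their factors are nonamenable.

One can also arrange that $M$ has property (T). By \cite[Theorem D]{CDI23}, the product of any p.m.p.\ relation with the trivial relation on $[0,1]$ is contained in an ergodic relation whose factor has property (T). If the first relation is marked, then so is the last.
\end{rem}

For many groups, the position of the Cartan subalgebra is forced. The class in the next corollary contains all semidirect products $V\rtimes\Lambda$ with $V$ abelian and $\Lambda$ hyperbolic, as well as the wreath-like products of abelian and hyperbolic groups studied in \cite{CIOS23}.

\begin{cor}\label{cor: abelian by hyperbolic}
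Let $\cR$ be a marked ergodic relation. If $G$ has an abelian normal subgroup $V$ with $G/V$ hyperbolic, then $M=L(\cR)$ does not embed into $LG$. In particular, this holds for the factor of some free ergodic action of $\F_2$.
\end{cor}
\begin{proof}
Let $\theta:M\to LG$ be an embedding, and put $\Lambda=G/V$. Define $\delta:LG\to LG\ovt L\Lambda$ by $\delta(u_g)=u_g\ot u_{gV}$. The group $\Lambda$ is biexact and weakly amenable \cite{Oza04b, Oza08}. By \cite[Theorem 1.4]{PV14}, an amenable subalgebra of a corner of $LG\ovt L\Lambda$ either intertwines into $LG\ot1$, or has a normalizer that is amenable relative to $LG\ot1$. We apply this to $\delta\theta(A)$, whose normalizer generates an algebra containing $\delta\theta(M)$.

By \cite[Propositions 3.4 and 3.5]{CIK15}, the first alternative gives $\theta(A)\prec_{LG}LV$, and the second gives that $\theta(M)$ is amenable relative to $LV$. The first conclusion contradicts Theorem~\ref{thm: non-embedding}. The second implies that $M$ is amenable, contrary to Remark~\ref{rem: sharp}.
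\end{proof}

\begin{rem}\label{rem: open}
An arbitrary embedding $\theta:M\to LG$ gives an embedding $\Delta\circ\theta$ into $LG\ovt LG$ that is independent of both tensor factors when $\theta$ is unital. A negative answer to the question of \cite{CDI23} would therefore follow if the assumption $\theta(A)\subset B_1\ovt B_2$ could be removed from Corollary~\ref{cor: tensor}. We have not been able to do this. The proof of Lemma~\ref{lem: codes} restricts a function on $Y_1\times Y_2$ to a small random grid, and we know of no substitute for this step when the two algebras are noncommutative.
\end{rem}

\subsection{Affine and Gaussian actions}
Call a p.m.p.\ action $\Lambda\actson(Y_0,\mu_0)$ \emph{divisible} if there are p.m.p.\ actions $\Lambda\actson(Y_i,\mu_i)$, $i=1,2$, and a measure preserving map $\beta:Y_1\times Y_2\to Y_0$ that is equivariant for the diagonal action and satisfies \eqref{eq: beta}. Quotients of divisible actions are divisible. There are two main families of examples.

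First, let $\Lambda$ act affinely on a compact metrizable group $Y_0$, that is, by $\lambda y=a_\lambda\sigma_\lambda(y)$ with $a_\lambda\in Y_0$ and $\sigma_\lambda$ a continuous automorphism. Take $Y_1=Y_0$ with this action, $Y_2=Y_0$ with the action $\sigma$, and $\beta(y_1,y_2)=y_1y_2$. Together with their quotients, these actions include all algebraic actions, all generalized Bernoulli shifts and all ergodic compact actions.

Second, for a Gaussian action take $Y_1=Y_2=Y_0$ and $\beta(y_1,y_2)=(y_1+y_2)/\sqrt2$. Then $f\mapsto\E_i(f\circ\beta)$ is the second quantization of $1/\sqrt2$, which is a contraction from $L^{3/2}$ to $L^2$ by Nelson's theorem \cite{Nel73}. So \eqref{eq: beta} holds with $\alpha=1/3$.

\begin{thm}\label{thm: OE}
Let $\cR$ be a marked relation and let $\Lambda\actson(Y_0,\mu_0)$ be a divisible action, not necessarily free. Then no extension of $\cR$ is isomorphic to a subrelation of an amplification of the orbit relation of $\Lambda\actson Y_0$.

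In particular, every nonamenable group has a free ergodic p.m.p.\ action that is not stably orbit equivalent to any quotient of an affine or Gaussian action of any group.
\end{thm}
\begin{proof}
Extensions of marked relations are marked. So if the first assertion fails, there are a set $X\subset\N\times Y_0$ of finite positive measure and a marked action $F\actson X$ whose orbits lie in the amplified orbit relation. Let $\mu$ be the normalized restriction to $\beta^{-1}X$ of the product of the counting measure, $\mu_1$ and $\mu_2$. Let $\pi_0:\N\times Y_0\to X$ be a Borel map that is the identity on $X$, and put $\pi=\pi_0\circ\beta$. Lemma~\ref{lem: S3} gives (S3).

Fix $s\in S$. Up to a null set, $X$ has a countable Borel partition into sets $X_k\subset\{n_k\}\times Y_0$ on which $s(n_k,y)=(n_k',\lambda_ky)$, for some $n_k'\in\N$ and $\lambda_k\in\Lambda$. On $\beta^{-1}X_k$, define
$$\widetilde s(n_k,y_1,y_2)=(n_k',\lambda_ky_1,\lambda_ky_2).$$
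This maps $\beta^{-1}X_k$ onto $\beta^{-1}(sX_k)$ and preserves the measure. Hence $\widetilde s$ preserves $\mu$, and $\pi\circ\widetilde s=s\circ\pi$. The law $\nu_s$ of $(y,\widetilde sy)$ thus has marginals $\mu$ and satisfies (S1).

Let $\kappa_{1,k}$ be the law of $((n_k,y_1),(n_k',\lambda_ky_1))$ under $\mu_1$, and let $\kappa_{2,k}$ be the law of $(y_2,\lambda_ky_2)$ under $\mu_2$. The part of $\nu_s$ lying over $\beta^{-1}X_k$ is bounded by a multiple of $\kappa_{1,k}\ot\kappa_{2,k}$. So (S2) holds when $\kappa_i$ is a convex combination of the $\kappa_{i,k}$ with positive coefficients. This is a splitting of $F\actson X$, contrary to Theorem~\ref{thm: no splitting}.

The last assertion follows from Proposition~\ref{prop: existence} and the two families of examples above.
\end{proof}

\end{document}
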